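\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\OU}{\mathcal L}
\newcommand{\rem}{\mathsf r}
\title{Curvature chemotaxis with measure data:\\ A sharp condition for global well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parabolic-parabolic model of ant trail formation of Bertucci, Rakotomalala and Toma\v sevi\'c, in which ants steer by the Hessian of a chemical field. Global well-posedness was known for initial densities in $L^p$ with $p>4$. We determine exactly which finite measures are admissible initial populations. Let $m_0$ be the initial distribution of positions, and let the initial field be, for instance, bounded and H\"older continuous. A solution exists if and only if the initial orientation is uniform at $m_0$-almost every point $x$ where $\int_0^1 m_0(D(x,r))^2\,dr/r=\infty$, with $D(x,r)$ the disc of radius $r$. The solution is then global and unique, with no smallness assumption. This covers all $L^1$ data, populations carried by curves, and isotropic Dirac masses of any size. For the remaining measures, regularized solutions converge, and they lose their initial orientation exactly at those points.
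\end{abstract}

\tableofcontents

\section{Introduction}

Ants organize their traffic by depositing a pheromone and following it. Bertucci, Rakotomalala and Toma\v sevi\'c \cite{BRT} proposed a model of this process in which an ant has a position $x$ and an orientation $\theta$, and turns according to both the slope and the curvature of the pheromone field $c$. In normalized form, the density $\rho(t,x,\theta)$ solves
\begin{equation}\label{F}\tag{$F$}
\begin{cases}
\partial_t\rho=\Delta_{x,\theta}\rho-\lambda v\cdot\nabla_x\rho-\chi\,\partial_\theta(B\rho),\qquad B=v^\perp\cdot\nabla c+\tau\,v^\perp\cdot\nabla^2c\,v,\\
\partial_tc=\sigma\Delta c-\gamma c+m,\qquad m=\int\rho\,d\theta .
\end{cases}
\end{equation}
Here $v=(\cos\theta,\sin\theta)$ and $v^\perp=(-\sin\theta,\cos\theta)$. The position lies in $\D=\R^2$ or in the unit torus $\D=\T_1^2$, and $\theta\in\T=\R/2\pi\mathbb Z$. The parameters satisfy $\sigma>0$ and $\gamma,\lambda,\chi,\tau\ge0$.

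The main theorem of \cite{BRT} gives a unique global solution when
\[
\rho_0\in L^p_x(L^1_\theta)_+\cap L^1_{x,\theta},\qquad c_0\in W^{2-2/p}_p,\qquad 4<p<\infty .
\]
Rakotomalala and de Wit built on it to construct a global attractor \cite{RW1}, again with $p>4$, and they constructed stationary spots and lanes in \cite{RW2}. A related model with a nonlocal look-ahead is studied in \cite{BBW}. To our knowledge, the restriction $p>4$ has not been lowered. It excludes natural data, such as ants placed along a trail or released from one point. One of the simulations in \cite{BRT} starts from a Dirac mass.

Measure data are well understood for two neighbouring equations. The planar Navier--Stokes equation is well posed for every finite initial vorticity measure, with uniqueness due to Gallagher and Gallay \cite{GG}. The parabolic-elliptic Keller--Segel system is locally well posed when all atoms have mass below $8\pi$, by Bedrossian and Masmoudi \cite{BM}. In these equations a point mass creates a drift of the critical size $t^{-1/2}$. In \eqref{F} it creates a drift of size $t^{-1}$, which is not even integrable in time. Rough data for a different active particle model are treated in \cite{BBES}.

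In this paper we ask whether \eqref{F} is well posed for every finite measure $\rho_0\geq0$, and we give a complete answer. When $\chi\tau>0$ it is not, and the only obstruction is carried by the set
\begin{equation}\label{S}
S=S(m_0)=\Big\{x:\ \int_0^1m_0\big(D(x,r)\big)^2\,\frac{dr}r=\infty\Big\},
\end{equation}
where $m_0$ is the spatial marginal of $\rho_0$ and $D(x,r)$ is the closed disc. An ant that starts in $S$ forgets its orientation instantly. An ant that starts elsewhere keeps it. Hence a solution exists if and only if the orientations are already uniform over $S$, and we prove that it is then unique and global (Theorem~\ref{main}). We also identify the limit of regularized solutions for arbitrary $\rho_0$ (Theorem~\ref{moll}), and we extend the theorem of \cite{BRT}, in its own function spaces, to all $1<p<\infty$ (Theorem~\ref{Lp}).

Several tools come from earlier work. Integrating in $\theta$ to remove the singular drift is the averaging lemma of \cite{BRT}, which we use in pointwise form. Studying each atom in self-similar variables follows \cite{GG,BM}. The corrector of Lemma~\ref{corr} is the perturbed test function method of \cite{PSV}, and the entropy argument of Section~\ref{secLp} is a standard one for McKean--Vlasov equations, see \cite{La}. The integral in \eqref{S} is a Wolff potential \cite{HW}. Non-existence for Dirac data is classical for semilinear heat equations \cite{BF}, by a different mechanism.

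\paragraph{Plan of the paper} Section~\ref{secPoint} computes the drift of a point source and explains condition \eqref{S}. Section~\ref{secMain} states the results. Section~\ref{secLin} solves the linear Fokker--Planck equation and identifies its initial traces. Section~\ref{secProof} treats the nonlinear system. The elementary kernel estimates are in the Appendix.

\section{The drift of a point source}\label{secPoint}

Let $g_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$. Suppose that $\lambda=\gamma=0$ and $c_0=0$, and release a unit mass at the origin of $\R^2$. Then $m_t=g_t$, and the field is
\[
\K^0_t=\int_0^tg_{\sigma r+t-r}\,dr .
\]
Let $R_\theta$ be the rotation of angle $\theta$, so that $R_{-\theta}x=(x\cdot v,x\cdot v^\perp)$. Since $v^\perp\cdot\nabla^2g_a\,v=(x\cdot v)(x\cdot v^\perp)g_a/4a^2$, the curvature part of the drift is
\begin{equation}\label{beta}
\beta(t,x,\theta):=\chi\tau\,v^\perp\cdot\nabla^2\K^0_t(x)\,v=\frac1t\,q\Big(\frac{R_{-\theta}x}{\sqrt t}\Big),\qquad q(y)=y_1y_2h(y).
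\end{equation}
Here $h$ is a radial Schwartz function, positive when $\chi\tau>0$. We also write
\[
q(R_{-\theta}y)=q_1(y)\cos2\theta+q_2(y)\sin2\theta,\qquad q_1=y_1y_2h,\quad q_2=\tfrac12(y_2^2-y_1^2)h .
\]
Both $q_1$ and $q_2$ have mean zero on circles centered at the origin.

The following heuristic is not used in the proofs. At time $t$, an ant that started at $x_0$ sees the mass $\mu(t)=m_0(D(x_0,\sqrt t))$ as a point source. Between times $t$ and $2t$ it therefore turns by an amount of order $\mu(t)$. By rotational symmetry these turns are centered, and different dyadic time scales are nearly independent. Their sum should thus converge as $t\to0$ exactly when $\int_0\mu(t)^2\,dt/t<\infty$, that is, when $x_0\notin S$.

\section{Main results}\label{secMain}

\subsection{Notation and preliminaries}

On the torus, functions and measures are identified with their periodic lifts, so discs and convolutions are always Euclidean. Lebesgue norms and the total mass $M$ of $\rho_0$ are taken on $\D$. Narrow convergence means convergence against bounded continuous functions. We fix an arbitrary horizon $T>0$. Unless stated otherwise, constants $C$ may depend on $T$, the parameters and the data.

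For $f(t,x,\theta)$ we write $[f]=\sup_\theta|f|$. All drifts below are trigonometric polynomials of degree at most two in $\theta$, so that $[\partial_\theta f]\le2[f]$.

For $1\le\bar p\le\infty$, let
\[
\mathcal B_{\bar p}=\Big\{c_0\in L^{\bar p}:\ \int_0^1\|\nabla^2g_t*c_0\|_{\bar p}\,dt<\infty\Big\}.
\]
This is the Besov space $B^0_{\bar p,1}$. The space $\mathcal B_\infty$ contains all bounded H\"older functions, hence $W^{2-2/p}_p$ for $p>2$. Moreover $W^{2-2/p}_p\subset\mathcal B_p$ for all $p>1$.

Set $K=2\max(1,\sigma)$ and
\[
\K_t=\int_0^te^{-\gamma r}g_{\sigma r+t-r}\,dr,\qquad \OU=\Delta-\tfrac12y\cdot\nabla .
\]

\begin{proposition}\label{kern}
For $l\le3$ we have $|\nabla^l\K_t|+|\nabla^l\K^0_t|\le Ct^{1-l/2}g_{Kt}$, and $|\nabla^2(\K_t-\K_t^0)|\le Ct\,g_{Kt}$. There are smooth functions $\Gamma_1,\Gamma_2$, bounded and with bounded gradients, such that $\OU\Gamma_i=-q_i$.
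\end{proposition}

The proof is in the Appendix. For a given drift $b(t,x,\theta)$ we consider the linear equation
\begin{equation}\label{lin}
\partial_t\rho=\Delta_{x,\theta}\rho-\lambda v\cdot\nabla_x\rho-\partial_\theta(b\rho)
\end{equation}
and the associated stochastic differential equation
\begin{equation}\label{sde}
dX_t=\lambda v(\Theta_t)dt+\sqrt2\,dW_t,\qquad d\Theta_t=b(t,X_t,\Theta_t)dt+\sqrt2\,dW'_t .
\end{equation}
Solutions of \eqref{lin} are always non-negative distributional solutions that are continuous in time with values in $L^1$, except possibly at the initial time. We use three standard facts about bounded drifts.

\begin{itemize}
\item[(P1)] If $b$ is bounded on $[\eta,T]$, then \eqref{sde} is weakly well posed there. Its marginals form the only solution of \eqref{lin} with a given measure as datum at time $\eta$.
\item[(P2)] Let $\rho^n$ solve \eqref{lin} on $(\eta_n,T]$ with drift $b^n$, where $0\le\eta_n\to0$. Assume that the $b^n$ are uniformly bounded on each $[\eta,T]$, $\eta>0$, and converge pointwise to $b$. Assume that the spatial marginals of the data converge narrowly to $\nu$. Then a subsequence converges in every $C([\eta,T],L^1)$ to a solution with drift $b$, whose spatial marginal tends narrowly to $\nu$ as $t\to0$.
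\item[(P3)] If $\mathbf b$ is bounded, the transition density $p_t$ of $\Delta+\mathbf b\cdot\nabla$ on a bounded time interval satisfies $C^{-1}g_{t/C}(x-x')\le p_t(x,x')\le Cg_{Ct}(x-x')$. The constant depends only on $\|\mathbf b\|_\infty$ and the length of the interval \cite{Ar}.
\end{itemize}
Fact (P1) follows from Girsanov's theorem and Gr\"onwall's lemma in the Duhamel formula. For (P2), the Duhamel formula gives tightness and $L^1$-equicontinuity in all variables.

\subsection{Main results}

\begin{definition}\label{sol}
A solution of \eqref{F} on $(0,T]$ with data $(\rho_0,c_0)$ is a function $\rho\in C((0,T],L^1(\D\times\T)_+)$ that tends narrowly to $\rho_0$ as $t\to0$ and has the following property. With
\[
c_t=e^{-\gamma t}g_{\sigma t}*c_0+\int_0^te^{-\gamma(t-s)}g_{\sigma(t-s)}*m_s\,ds,
\]
the functions $B$ and $B\rho$ are locally integrable for $t>0$, and the first equation of \eqref{F} holds in distributions for $t>0$.
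\end{definition}

This class contains the solutions of \cite{BRT}. It imposes no bound on $B\rho$ as $t\to0$, so our uniqueness and non-existence statements are unconditional in that respect.

Define $S$ by \eqref{S} if $\chi\tau>0$, and put $S=\emptyset$ if $\chi\tau=0$. Let
\[
\rho_0^\sharp=\rho_0|_{S^c\times\T}+m_0|_S\otimes\frac{d\theta}{2\pi}.
\]

\begin{theorem}\label{main}
Let $c_0\in\mathcal B_\infty$, and let $\rho_0$ be a finite non-negative measure on $\D\times\T$.
\begin{enumerate}
\item If $\rho_0=\rho_0^\sharp$, then \eqref{F} has a global solution, and it is the only solution on any interval $(0,T]$. Its mass is constant, and $m_t\le C\,g_{2t}*m_0$ on $(0,T]$. If $\rho_0\in L^1$, then $\rho\in C([0,\infty),L^1)$.
\item If $\rho_0\ne\rho_0^\sharp$, then \eqref{F} has no solution on any interval $(0,T]$.
\end{enumerate}
\end{theorem}

We have $m_0(S)=0$ when $m_0\in L^1$, or when $m_0$ is the length measure of a rectifiable curve. All orientations are then allowed. Now let $\chi\tau>0$. Every atom belongs to $S$, so $M\delta_{x_0}\otimes\nu$, with $\nu$ a probability measure and $M>0$, is admissible exactly when $\nu$ is uniform. Atoms are not the only obstruction. If $m_0(D(x,r))$ is comparable to $(\log\frac1r)^{-\alpha}$ on the support of $m_0$ as $r\to0$, then all orientations are allowed for $\alpha>\frac12$, and only the uniform one for $0<\alpha\le\frac12$.

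The next result describes what happens to data that are not admissible.

\begin{theorem}\label{moll}
Let $c_0\in\mathcal B_\infty$, and let $\rho_0$ be any finite non-negative measure. Let $\rho^\epsilon$ be the solution with data $(g_\epsilon*_x\rho_0,c_0)$. As $\epsilon\to0$, $\rho^\epsilon$ converges in $L^1$, locally uniformly in $t>0$, to the solution with data $(\rho_0^\sharp,c_0)$.
\end{theorem}

Finally, a little integrability of the population allows unbounded initial fields.

\begin{theorem}\label{Lp}
Let $1<p<\infty$, $\rho_0\in L^p_x(L^1_\theta)_+\cap L^1_{x,\theta}$, and $c_0\in\mathcal B_{\bar p}$ for some $\bar p\in[1,\infty]$. Then \eqref{F} has a unique global solution, and $\rho\in C([0,\infty),L^p_x(L^1_\theta)\cap L^1_{x,\theta})$. If $c_0\in W^{2-2/p}_p$, then $c\in W^{1,2}_p((0,T)\times\D)$ for all $T$.
\end{theorem}

\section{Linear Fokker--Planck equation}\label{secLin}

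\subsection{Structure of the drift}

The flux of a density $\rho$ is $j=\int v\rho\,d\theta$. It satisfies $|j|\le m$.

\begin{lemma}[Averaging]\label{avg}
Let $\rho$ solve \eqref{lin} on $(0,T]$ for some $b$ with $b\rho\in L^1_{loc}$, and let $m_t\to m_0$ narrowly. Then the mass is constant,
\begin{equation}\label{duh}
m_t=g_t*m_0-\lambda\int_0^t\nabla g_{t-s}*j_s\,ds,
\end{equation}
and $m_t\le C_0\,g_{2t}*m_0$, where $C_0$ depends only on $\lambda$ and $T$.
\end{lemma}

\begin{proof}
Test functions independent of $\theta$ give $\partial_tm=\Delta m-\lambda\operatorname{div}j$. This yields the conservation of mass and \eqref{duh}. Since $g_t\le2g_{2t}$ and $|\nabla g_t|\le Ct^{-1/2}g_{2t}$,
\[
m_t\le2g_{2t}*m_0+C\lambda\int_0^t(t-s)^{-1/2}g_{2(t-s)}*m_s\,ds .
\]
Iterate this inequality. The $n$-th term is $2(C\lambda\sqrt{\pi t})^n\,g_{2t}*m_0/\Gamma(1+\frac n2)$, and the remainder tends to $0$ in $L^1$.
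\end{proof}

Fix $m_0$ and $c_0\in\mathcal B_{\bar p}$. Let $\J$ be the set of Borel vector fields on $(0,T]\times\D$ with $|j_t|\le C_0\,g_{2t}*m_0$. For $j\in\J$, let $b[j]$ be the drift $\chi B$ of the field
\begin{equation}\label{cj}
c_t=e^{-\gamma t}g_{\sigma t}*c_0+\K_t*m_0-\lambda\int_0^t\nabla\K_{t-s}*j_s\,ds .
\end{equation}
This is the field obtained by inserting \eqref{duh} in Definition~\ref{sol}. Therefore \emph{the solutions of \eqref{F} are exactly the solutions of \eqref{lin} with $b=b[j]$ whose flux is $j\in\J$.}

Let $b^{c_0}$ be the drift of the first term in \eqref{cj}. Proposition~\ref{kern} gives, uniformly for $j,j^1,j^2\in\J$,
\begin{gather}
b[j]=b^{c_0}+\beta_t*m_0+b',\qquad [b']\le C\sqrt t\,g_{Kt}*m_0\le Ct^{-1/2},\label{dec}\\
\big[b[j^1]-b[j^2]\big](t)\le C\int_0^t(t-s)^{-1/2}g_{K(t-s)}*|j^1_s-j^2_s|\,ds .\label{diff}
\end{gather}
In particular $b[j]$ is bounded on each $[\eta,T]$, $\eta>0$. In this section we assume that
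\begin{equation}\label{H}\tag{$H$}
\int_0^T\big(g_{2t}*[b^{c_0}_t]\big)(x_0)\,dt<\infty\qquad\text{for $m_0$-almost every }x_0 .
\end{equation}
This integral is a function of $x_0$ in $L^{\bar p}$, by Minkowski's inequality. It is finite everywhere if $\bar p=\infty$. So \eqref{H} holds in all three theorems.

\begin{theorem}\label{linthm}
Let $j\in\J$, $b=b[j]$, $S=S(m_0)$, and let $0\le\nu\le m_0$.
\begin{enumerate}
\item[(a)] Let $\rho$ solve \eqref{lin} on $(0,T]$, with spatial marginal tending narrowly to $\nu$. Then $\rho_t$ has a narrow limit as $t\to0$, and its restriction to $S\times\T$ is $\nu|_S\otimes d\theta/2\pi$.
\item[(b)] Every measure with spatial marginal $\nu$ and this restriction to $S\times\T$ is the initial value of exactly one solution.
\item[(c)] If $m_0\in L^1$ and the initial value is in $L^1$, it is attained in $L^1$.
\end{enumerate}
\end{theorem}

The rest of the section proves this theorem. We work separately at each starting point. Fix $x_0$ at which the integral in \eqref{H} is finite, and set
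\[
\mu(t)=m_0\big(D(x_0,\sqrt t)\big),\qquad \rem(t,x,\theta)=b(t,x,\theta)-\mu(t)\beta(t,x-x_0,\theta).
\]
If $\chi\tau=0$ we put $\mu=0$. In all cases, $x_0\in S$ if and only if $\int_0^T\mu(t)^2\,dt/t=\infty$.

\begin{lemma}[Reduction to a point source]\label{loc}
The quantity $\delta(t)=\int_0^t(g_{2s}*[\rem_s])(x_0)\,ds$ is finite. In particular $\delta(t)\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
The terms $b^{c_0}$ and $b'$ in \eqref{dec} contribute a finite amount. What remains of $\rem$ is $\int e_z\,m_0(dz)$, where
\[
e_z(t,x,\theta)=\beta(t,x-z,\theta)-\mathbf 1_{\{t\ge d^2\}}\,\beta(t,x-x_0,\theta),\qquad d=|z-x_0| .
\]
For $t\ge d^2$ we have $[e_z]\le Cd\,t^{-3/2}$. For $t<d^2$ we have $(g_{2t}*[e_z])(x_0)\le Cg_{(K+2)t}(z-x_0)$. Thus
\[
\int_0^T(g_{2t}*[e_z])(x_0)\,dt\le Ce^{-d^2/C},
\]
which is integrable against $m_0(dz)$.
\end{proof}

Self-propulsion will be removed by a change of measure. Accordingly, a \emph{free process from $x_0$} is a continuous adapted process $(X_t,\Theta_t)_{0<t\le T}$ such that
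\begin{equation}\label{free}
X_t=x_0+\sqrt2\,W_t,\qquad d\Theta_t=b(t,X_t,\Theta_t)\,dt+\sqrt2\,dW'_t\quad\text{for }t>0,
\end{equation}
where $(W,W')$ is a Brownian motion in the filtration. Nothing is assumed about $\Theta_t$ as $t\to0$. On $[\eta,T]$, equation \eqref{free} is pathwise an ordinary differential equation that is smooth in $\theta$. Its flow consists of increasing diffeomorphisms of the circle.

We write $Y_t=(X_t-x_0)/\sqrt t$. In the time $\log t$, this is the stationary diffusion with generator $\OU$ and law $g_1$.

\subsection{Starting points outside $S$}

Let $x_0\notin S$. Put $A(t)=\int_0^t\mu(s)^2\,ds/s$ and
\[
\Lambda(t)=\mu(t)+A(t)+\sqrt{A(t)}+\delta(t)+\sqrt t .
\]
Then $\Lambda(t)\to0$ as $t\to0$.

\begin{lemma}[Corrector estimate]\label{corr}
Let $\Theta,\tilde\Theta$ be real-valued adapted solutions of \eqref{free} on $[\eta,T]$, driven by the same $(W,W')$. Then
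\begin{equation}\label{small}
\E\sup_{\eta\le s\le t}|\Theta_s-\Theta_\eta|\le C\Lambda(t),
\end{equation}
and
\begin{equation}\label{lip}
\Theta_t-\tilde\Theta_t=(\Theta_\eta-\tilde\Theta_\eta)\,e^{I_t}\qquad\text{with}\quad\E\sup_{\eta\le t\le T}|I_t|\le C\Lambda(T).
\end{equation}
The constant does not depend on $\eta$.
\end{lemma}

\begin{proof}
Let $F_s=F(\Theta_s,\tilde\Theta_s)$, where $F$ is bounded together with its first two derivatives. The martingale part of $F_s$ is driven by $W'$, so it has no covariation with $Y$. It\^o's formula gives
\[
\mu\,q_i(Y)F\,\frac{ds}s=-d\big(\mu\Gamma_i(Y)F\big)+\Gamma_i(Y)F\,d\mu+\mu F\sqrt{2/s}\;\nabla\Gamma_i(Y)\cdot dW+\mu\Gamma_i(Y)\,dF .
\]
Integrate from $\eta$ to a time at most $t$. Since $\mu$ is non-decreasing, the first two terms are bounded by $C\mu(t)$. The third is a martingale with quadratic variation at most $CA(t)$. In the fourth, $F$ has drift at most $C(\mu/s+[\rem]+1)$ and quadratic variation at most $Ct$. By Doob's inequality,
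\[
\E\sup_{\eta\le t'\le t}\Big|\int_\eta^{t'}\mu\,q_i(Y)F\,\frac{ds}s\Big|\le C\Lambda(t).
\]
The choices $F=\cos2\Theta$ and $F=\sin2\Theta$ give \eqref{small}. The identity in \eqref{lip} holds with
\[
I_t=\int_\eta^t\int_0^1\partial_\theta b\big(s,X_s,\tilde\Theta_s+\alpha(\Theta_s-\tilde\Theta_s)\big)\,d\alpha\,ds .
\]
The contribution of $\rem$ is controlled by $\delta(T)$. For that of $\mu\beta$, take $F(\theta,\tilde\theta)=\int_0^1\cos2(\tilde\theta+\alpha(\theta-\tilde\theta))\,d\alpha$ and its analogue with the sine.
\end{proof}

\begin{proposition}\label{outside}
Let $x_0\notin S$. Every free process from $x_0$ has an almost sure limit $\Theta_0=\lim_{t\to0}\Theta_t$. The law of $\Theta_0$ can be prescribed arbitrarily, and it determines the law of the process.
\end{proposition}

\begin{proof}
The limit exists by \eqref{small}, and it is independent of $(W,W')$. Given any $\Theta_0$ independent of $(W,W')$, let $\Theta^\eta$ be the solution that starts from $\Theta_0$ at time $\eta$. For $\eta'<\eta$, \eqref{small} gives $\E|\Theta^{\eta'}_\eta-\Theta_0|\le C\Lambda(\eta)$. By \eqref{lip}, the family $\Theta^\eta$ is Cauchy in probability, locally uniformly on $(0,T]$. Its limit is a free process, and it tends to $\Theta_0$ by \eqref{small}.

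If $\Theta$ is any free process with limit $\Theta_0$, then \eqref{lip} applied to $\Theta$ and $\Theta^\eta$ shows that $\Theta^\eta\to\Theta$ in probability. Thus $\Theta$ is a fixed measurable function of $(\Theta_0,W,W')$.
\end{proof}

\subsection{Starting points in $S$}

\begin{proposition}\label{inside}
Let $x_0\in S$. For every free process from $x_0$, the law of $\Theta_t$ tends to the uniform law as $t\to0$. Any two free processes from $x_0$ have the same law.
\end{proposition}

\begin{proof}
\emph{Step 1: the backward equation in the frame of the ant.} Let $y_t=R_{-\Theta_t}Y_t$ and $\bar\mu(s)=\mu(e^s)$. Fix $k\in\mathbb Z$, $\psi\in C_c^\infty(\R^2)$ and $t_1=e^{s_1}\le T$. With $y^\perp=(-y_2,y_1)$, let $f$ be the bounded solution on $s\le s_1$ of
\begin{equation}\label{back}
\partial_sf+\mathcal A_sf+ik\bar\mu qf=0,\qquad f(s_1)=\psi,\qquad\text{where }\mathcal A_s=\OU-\bar\mu(s)\,q(y)\,y^\perp\cdot\nabla .
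\end{equation}
The potential is imaginary, so $|f|\le\|\psi\|_\infty$ by the Feynman--Kac formula. The derivatives $\nabla f$ and $\nabla^2f$ are bounded independently of $s$ and $s_1$; see the Appendix.

In the variables $t=e^s$, $x=\sqrt t\,y$, the operator $\mathcal A_s$ becomes a Laplacian with a drift. After rescaling, this drift is uniformly bounded on each unit interval of $s$. By (P3), the transition density of $\mathcal A_s$ over such an interval is bounded above, and is bounded below on compact sets, uniformly in $s$. In particular,
\begin{equation}\label{L1}
\|f(s)\|_\infty\le C\|\psi\|_1\qquad\text{for }s\le s_1-1,
\end{equation}
with $C$ independent of $\psi$ and $s_1$.

The function $U(t,x,\theta)=e^{ik\theta}f\big(\log t,R_{-\theta}(x-x_0)/\sqrt t\big)$ solves $\partial_tU+\Delta_xU+\mu\beta\,\partial_\theta U=0$. It satisfies $|\partial_\theta U|+|\partial^2_\theta U|\le C(1+|x-x_0|^2/t)$. Since $(1+|x|^2/t)g_t\le Cg_{2t}$, It\^o's formula gives, for all $t<t_1$,
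\begin{equation}\label{ito}
\Big|\E\big[e^{ik\Theta_{t_1}}\psi(y_{t_1})\big]-\E\big[e^{ik\Theta_t}f(\log t,y_t)\big]\Big|\le C_{k,\psi}\big(\delta(t_1)+t_1\big).
\end{equation}

\emph{Step 2: dissipation.} We claim that, along some sequence of integers $n\to\infty$, $f(-n,\cdot)$ converges locally uniformly to a constant $\ell$, and that $\ell=0$ can be arranged when $k\ne0$.

We have $(\partial_s+\mathcal A_s)|f|^2=2|\nabla f|^2$. Run the diffusion with generator $\mathcal A_s$ from an arbitrarily early time, with initial law $g_1$. Its second moment stays equal to $4$, because $\mathcal A_s|y|^2=4-|y|^2$. After one unit of time, its density is therefore bounded below on each disc $D_R=D(0,R)$, by a constant depending only on $R$. Since $|f|^2$ is bounded, It\^o's formula gives
\begin{equation}\label{dissip}
\sum_nE_R(n)<\infty,\qquad E_R(n)=\int_{-n}^{-n+1}\int_{D_R}|\nabla f|^2\,dy\,ds .
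\end{equation}
The translates $f(-n+\cdot,\cdot)$ are uniformly Lipschitz on compact subsets of $[0,1]\times\R^2$. By \eqref{dissip}, all their limit points are independent of $y$. This proves the claim for $k=0$.

Let $k\ne0$. Choose a radial function $\omega_0\ge0$ in $C_c^\infty(D_1)$ with integral one. Put
\[
a(s)=\int\omega_0f(s)\,dy,\qquad N(s)=\|\nabla f(s)\|_{L^2(D_1)} .
\]
Poincar\'e's inequality gives $\|f(s)-a(s)\|_{L^2(D_1)}\le CN(s)$. Testing \eqref{back} against $\omega\in C_c^\infty(D_1)$, we find
\[
\frac d{ds}\int\omega f=-ik\,\bar\mu(s)a(s)\int\omega q+O(N(s)).
\]
For $\omega=\omega_0$ we have $\int\omega q=0$, so $|a'|\le CN$. For $\omega=\omega_0q$ we have $\int\omega q>0$, and also $\int\omega f=O(N)$ because $\int\omega=0$. Multiply the identity for this second choice by a non-negative bump function on $(-n,-n+1)$, and integrate by parts in $s$. Replace $a(s)$ by $a(-n)$, at a cost $CE_1(n)^{1/2}$, and use that $\bar\mu$ is non-decreasing. We obtain
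\[
\bar\mu(-n)\,|a(-n)|\le CE_1(n)^{1/2}.
\]
Hence $\sum_n\bar\mu(-n)^2|a(-n)|^2<\infty$. But $\sum_n\bar\mu(-n)^2=\infty$, because $x_0\in S$. So $a(-n)\to0$ along a subsequence, and the claim follows.

\emph{Step 3: the limit laws.} The variables $y_t$ are tight, since $|y_t|=|Y_t|$. Let $t=e^{-n}\to0$ in \eqref{ito} along the sequence of Step 2. This gives
\begin{equation}\label{ell}
\Big|\E\big[e^{ik\Theta_{t_1}}\psi(y_{t_1})\big]-\ell\Big|\le C_{k,\psi}\big(\delta(t_1)+t_1\big).
\end{equation}
The number $\ell=\ell(t_1,k,\psi)$ does not depend on the free process. It vanishes for $k\ne0$, and $|\ell|\le C\|\psi\|_1$ by \eqref{L1}. Consequently, every limit point of the law of $(\Theta_t,y_t)$ as $t\to0$ is the product of the uniform law with a bounded density. This proves the first assertion.

Now take two free processes. By \eqref{ell}, there is a sequence $\eta\to0$ along which their laws of $(Y_\eta,\Theta_\eta)$ have the same limit. This limit is absolutely continuous. We write it as $g_1(Y)\,dY\,\pi_Y(d\theta)$, where $\pi_Y$ has no atoms.

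\emph{Step 4: convergence of the conditional laws.} For either process, let $\pi^\eta_Y$ be the law of $\Theta_\eta$ given $Y_\eta=Y$, and set
\[
h^\eta_k(Y)=g_1(Y)\int e^{ik\theta}\,\pi^\eta_Y(d\theta).
\]
Let $0<\epsilon<\frac12$. Replacing $\Theta_\eta$ by $\Theta_{(1-\epsilon)\eta}$ in this definition changes $h_k^\eta$ in $L^1$ by at most
\[
|k|\,\E|\Theta_\eta-\Theta_{(1-\epsilon)\eta}|\le C|k|\big(\epsilon+\delta(\eta)+\sqrt\eta\big).
\]
The modified function is dominated by $g_1$, and it is the convolution of $g_\epsilon$ with a complex measure of total variation at most one. For fixed $\epsilon$, such functions form a relatively compact subset of $L^1$. So the sequence $h^\eta_k$ is relatively compact in $L^1$, and Step 3 identifies its limit.

After a further extraction, $\pi^\eta_Y\to\pi_Y$ narrowly for almost every $Y$. As $\pi_Y$ has no atoms, the convergence is uniform over arcs $I\subset\T$. If $\tilde\pi^\eta_Y$ refers to the second process, dominated convergence gives
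\begin{equation}\label{disc}
\int g_1(Y)\,\sup_I\big|\pi^\eta_Y(I)-\tilde\pi^\eta_Y(I)\big|\,dY\longrightarrow0 .
\end{equation}

\emph{Step 5: uniqueness.} Fix $t>0$ and $\varphi\in C^1_b(\R^2\times\T)$. Let $u_\eta(x,\theta)$ be the expectation of $\varphi(X_t,\Theta_t)$ for the free dynamics started from $(x,\theta)$ at time $\eta$. The angular flow is a diffeomorphism of the circle, and the position does not depend on $\theta$. Hence, however large the drift is,
\[
\int_\T|\partial_\theta u_\eta(x,\theta)|\,d\theta\le2\pi\|\partial_\theta\varphi\|_\infty .
\]
Integrating by parts in $\theta$, the two values of $\E\varphi(X_t,\Theta_t)=\E u_\eta(X_\eta,\Theta_\eta)$ differ by at most $2\pi\|\partial_\theta\varphi\|_\infty$ times the integral in \eqref{disc}. So the two processes have the same law at each time $t>0$. The law at time $t$ determines the law on $[t,T]$, which concludes the proof.
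\end{proof}

\subsection{Proof of Theorem~\ref{linthm}}

\begin{proof}
We may assume $\nu\ne0$, and we divide by its mass when speaking of probability laws. Let $\rho$ be a solution as in (a). By (P1) and Kolmogorov's extension theorem, there is a process $(X_t,\Theta_t)_{0<t\le T}$ that solves \eqref{sde} and has marginals $\rho_t$. Call its law $\mathbb P$, and use its right-continuous natural filtration $(\mathcal F_t)$. The drift of $X$ is bounded, so $X_0=\lim_{t\to0}X_t$ exists. It has law $\nu$.

By Girsanov's theorem there is an equivalent measure $\mathbb Q$, equal to $\mathbb P$ on $\mathcal F_0$, under which $X$ has no drift. Its density is given by
\begin{equation}\label{gir}
\frac{d\mathbb P}{d\mathbb Q}\Big|_{\mathcal F_t}=Z_t=\exp\Big(\frac\lambda2\int_0^tv(\Theta_s)\cdot dX_s-\frac{\lambda^2t}4\Big),\qquad\E^{\mathbb Q}|Z_t-1|\le C\sqrt t .
\end{equation}
Under $\mathbb Q$ conditioned on $X_0=x_0$, the process is a free process from $x_0$, for $\nu$-almost every $x_0$. Propositions~\ref{outside} and~\ref{inside}, with dominated convergence and \eqref{gir}, give (a). They also show that the initial value of $\rho$ determines $\mathbb Q$. By \eqref{gir} it determines $\mathbb P$, which is the uniqueness in (b).

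For existence we use linearity and treat the parts of the datum over $S^c$ and over $S$ separately. Over $S^c$, carry out the construction of Proposition~\ref{outside} with a random initial point $(X_0,\Theta_0)$, and weight the resulting law by $Z_T$. Over $S$, start \eqref{lin} from the datum at time $\eta$, and let $\eta\to0$ using (P2). By (a), the limit has the required initial value.

For (c), note that $\mu(t)=O(t)$ at Lebesgue-almost every $x_0$. By Lemma~\ref{loc}, we have $\int_0^T[b](t,x_0+\sqrt2W_t)\,dt<\infty$ almost surely, for almost every $x_0$. So the angular flow $\Phi^{x_0}_t$ of \eqref{free} can be started at time $0$, and it tends to the identity in $C^1$ as $t\to0$. Put $\Psi_t(x,\theta)=(x+\sqrt2W_t,\Phi^x_t(\theta))$. The push-forward $\Psi_{t\#}$ is an isometry of $L^1$, and
\[
\|\Psi_{t\#}f-f\|_1=\|f-(f\circ\Psi_t)\,\partial_\theta\Phi_t\|_1 .
\]
This tends to $0$ almost surely for non-negative $f\in C_c$, by Scheff\'e's lemma. By density, its expectation tends to $0$ for every $f\in L^1$. Finally, \eqref{gir} gives $\|\rho_t-\E\,\Psi_{t\#}\rho_0\|_1\le C\sqrt t$.
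\end{proof}

\section{Proof of the main results}\label{secProof}

Part 2 of Theorem~\ref{main} already follows from Theorem~\ref{linthm}(a), because any solution of \eqref{F} solves \eqref{lin} with a drift $b[j]$.

Suppose now that $\rho_0=\rho_0^\sharp$. For $j\in\J$, let $\mathcal Tj$ be the flux of the solution of \eqref{lin} with drift $b[j]$ and datum $\rho_0$. By Lemma~\ref{avg}, $\mathcal T$ maps $\J$ to itself. It remains to show that $\mathcal T$ has exactly one fixed point.

\subsection{Sensitivity to the orientation}

In this subsection $c_0\in\mathcal B_\infty$. The function $\|\nabla^2g_t*c_0\|_\infty$ is non-increasing and integrable near $0$, so $t\|b^{c_0}_t\|_\infty\to0$ as $t\to0$. By \eqref{dec}, $[b]\le C/t$.

This bound allows two nearby orientations to separate by a factor $(t/s)^C$ between times $s$ and $t$. The fixed point argument needs an exponent below $\frac12$, whatever the size of the atoms. We get it from a first moment estimate that uses rotational symmetry.

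\begin{lemma}\label{model}
Let $0\le a\le M$ and $1\le t\le L$. On $[t,L]$, consider
\[
X_s=x+\sqrt2\,(W_s-W_t),\qquad\dot\Theta_s=a\beta(s,X_s,\Theta_s),\qquad\Theta_t=\theta,
\]
and put $H(t,x,\theta)=\E[\partial_\theta\Theta_L]$. Then $H(1,x,\theta)\le C_*$, where $C_*$ does not depend on $x,\theta,a$ or $L$.
\end{lemma}

\begin{proof}
For some $\kappa$ we have $|a\,\partial_\theta\beta|\le\kappa s^{-1}e^{-|x|^2/4Ks}$. The Jacobian $J_{t,t'}=\exp\int_t^{t'}a\,\partial_\theta\beta\,ds$ is therefore at most $(t'/t)^\kappa$.

The flow is a diffeomorphism of the circle, so $\int_\T H\,d\theta=2\pi$. By rotational invariance, $H(t,x,\theta)=\tilde H(t,R_{-\theta}x)$. Thus $\tilde H(t,\cdot)$ is non-negative and has mean one on every circle centered at the origin.

The process $\xi_s=R_{-\Theta_s}X_s$ has generator $\Delta-as^{-1}q(\xi/\sqrt s)\,\xi^\perp\cdot\nabla$, whose drift is bounded by $Cs^{-1/2}$. If $2t\le L$, the Markov property, scaling and (P3) give
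\begin{equation}\label{Hlin}
\tilde H(t,x)\le C\int\tilde H(2t,\xi)\,g_{Ct}(\xi-x)\,d\xi\le\frac Ct\int_0^\infty r\,e^{-(r-|x|)^2/Ct}\,dr\le C\Big(1+\frac{|x|}{\sqrt t}\Big).
\end{equation}
The final bound also holds if $2t>L$, since then $\tilde H\le2^\kappa$. This settles the case $|x|\le2$.

Let $|x|>2$ and $t_*=\min(|x|^2,L)$. Then
\[
H(1,x,\theta)=\E\big[J_{1,t_*}\,H(t_*,X_{t_*},\Theta_{t_*})\big].
\]
The second factor equals $1$ if $t_*=L$. Otherwise it is bounded in $L^2$ by \eqref{Hlin}. Let $\vartheta$ be the minimum of $|x|^2$ and the first time at which $|X_s-x|=|x|/2$. The contribution of $[1,\vartheta]$ to $\log J_{1,t_*}$ is at most
\[
\int_1^{|x|^2}\kappa s^{-1}e^{-|x|^2/16Ks}\,ds\le C .
\]
Hence $J_{1,t_*}\le C(|x|^2/\vartheta)^\kappa$. Since $\mathbb P(\vartheta\le u|x|^2)\le Ce^{-1/Cu}$ for $0<u<1$, the first factor is also bounded in $L^2$.
\end{proof}

For the process \eqref{sde} with $b=b[j]$, started from $(x,\theta)$ at time $s$, we now set
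\[
J_{s,t}=\exp\int_s^t\partial_\theta b(r,X_r,\Theta_r)\,dr,\qquad G(s,t)=\sup_{j\in\J}\ \sup_{x,\theta}\ \E\,J_{s,t}.
\]

\begin{lemma}\label{jac}
For $0<s\le t\le T$ we have $G(s,t)\le C(t/s)^{1/4}$.
\end{lemma}

\begin{proof}
We know that $J_{s,t}\le(t/s)^C$, and $G$ is submultiplicative by the Markov property. Fix $L>1$ with $L^{1/4}>C_*$. It suffices to prove that
\begin{equation}\label{limsup}
\limsup_{s\to0}G(s,Ls)\le C_* .
\end{equation}
Indeed, we can then split $[s,t]$ into intervals of ratio $L$. All but a bounded number of them contribute a factor at most $L^{1/4}$.

Take any $s_n\to0$, $x_n\in\D$, $\theta_n\in\T$ and $j_n\in\J$. After extraction, $\theta_n$ converges, and $x_n$ either converges or tends to infinity. Consider the images of $m_0$ under $z\mapsto(z-x_n)/\sqrt{s_n}$. After a further extraction they converge vaguely to $a\delta_{z_*}$, for some $z_*$ and some $a\in[0,M]$. This is because the mass of a shrinking punctured disc tends to zero, so only an atom at $\lim x_n$ can survive. By \eqref{dec} and the scaling of $\beta$,
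\[
s_n\,b[j_n](s_nt,\;x_n+\sqrt{s_n}\,x,\;\theta)\longrightarrow a\beta(t,x-z_*,\theta)
\]
boundedly and locally uniformly for $t\in[1,L]$. The same holds for the $\theta$-derivatives.

In the rescaled variables, the self-propulsion and the angular noise both have size $\sqrt{s_n}$. The limiting drift is Lipschitz. By Gr\"onwall's lemma, the rescaled process is therefore uniformly close, in probability, to the process of Lemma~\ref{model} driven by the same Brownian motion. As $J_{s_n,Ls_n}\le L^C$, we get
\[
\E\,J_{s_n,Ls_n}\longrightarrow H(1,-z_*,\lim\theta_n)\le C_*,
\]
which proves \eqref{limsup}.
\end{proof}

\begin{lemma}\label{grad}
Let $\varphi\in C_b^\infty$ satisfy $\|\varphi\|_\infty+\|\partial_\theta\varphi\|_\infty\le2$, and let $j\in\J$. Let $u$ be the bounded solution of
\[
\partial_su+\Delta_{x,\theta}u+\lambda v\cdot\nabla_xu+b[j]\,\partial_\theta u=0\quad\text{for }0<s<t,\qquad u(t)=\varphi .
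\]
Then $\|\partial_\theta u(s)\|_\infty\le C(t/s)^{1/4}$, with $C$ independent of $j$, $\varphi$ and $t\le T$.
\end{lemma}

\begin{proof}
The drift is bounded away from $s=0$, so the quantities
\[
P(s)=(s/t)^{1/4}\|\partial_\theta u(s)\|_\infty,\qquad V(s)=\int_s^t(r/t)^{1/4}\|\nabla_xu(r)\|_\infty\,dr
\]
are finite for $s>0$. The function $\partial_\theta u$ solves the same equation as $u$, with the additional potential $\partial_\theta b$ and the source $\lambda v^\perp\cdot\nabla_xu$. The Feynman--Kac formula gives
\[
\|\partial_\theta u(s)\|_\infty\le2G(s,t)+\lambda\int_s^tG(s,r)\,\|\nabla_xu(r)\|_\infty\,dr .
\]
By Lemma~\ref{jac}, $P(s)\le C(1+V(s))$.

The semigroup $\mathcal S_r$ of $\Delta_{x,\theta}+\lambda v\cdot\nabla_x$ satisfies $\|\nabla_x\mathcal S_rf\|_\infty\le Cr^{-1/2}\|f\|_\infty$. Indeed, the position of the associated process is $x+\sqrt2W_r$ plus a term independent of $W$ and $x$. Duhamel's formula and $[b]\le C/r$ give
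\[
\|\nabla_xu(s)\|_\infty\le C(t-s)^{-1/2}+C\int_s^t(r-s)^{-1/2}\,r^{-1}\|\partial_\theta u(r)\|_\infty\,dr .
\]
By Fubini's theorem, $V(s)\le C+C\int_s^tr^{-1/2}P(r)\,dr$. Since $r^{-1/2}$ is integrable on $(0,T)$, Gr\"onwall's lemma bounds $P$.
\end{proof}

\subsection{Global existence and uniqueness}

For $j^1,j^2\in\J$, put $\mathsf d_t(j^1,j^2)=\sup_{s\le t}\|j^1_s-j^2_s\|_1$. The space $(\J,\mathsf d_T)$ is complete and bounded.

\begin{lemma}[Stability]\label{stab}
If $c_0\in\mathcal B_\infty$, then
\[
\mathsf d_t(\mathcal Tj^1,\mathcal Tj^2)\le C\int_0^ts^{-3/4}\,\mathsf d_s(j^1,j^2)\,ds .
\]
\end{lemma}

\begin{proof}
Let $b^i=b[j^i]$, and let $\rho^i$ be the corresponding linear solutions with datum $\rho_0$. Let $\tilde\rho^\eta$ solve \eqref{lin} with drift $b^1$, starting from $\rho^2_\eta$ at time $\eta$. With $\varphi$ and $u$ as in Lemma~\ref{grad} for $j=j^1$, duality gives
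\[
\int\varphi\,(\tilde\rho^\eta_t-\rho^2_t)=\int_\eta^t\!\int(b^1-b^2)\,\partial_\theta u\;\rho^2\,dx\,d\theta\,ds .
\]
Lemma~\ref{avg} gives $\|\int\rho^2_s\,d\theta\|_\infty\le C/s$, and \eqref{diff} gives $\|[b^1-b^2](s)\|_1\le C\sqrt s\,\mathsf d_s(j^1,j^2)$. Hence
\begin{equation}\label{dual}
\Big|\int\varphi\,(\tilde\rho^\eta_t-\rho^2_t)\Big|\le Ct^{1/4}\int_0^ts^{-3/4}\,\mathsf d_s(j^1,j^2)\,ds\le C\sqrt t .
\end{equation}
By (P2), a subsequence of $\tilde\rho^\eta$ converges as $\eta\to0$ to a solution $\tilde\rho$ with drift $b^1$. It still satisfies \eqref{dual}, so its initial value is $\rho_0$. By Theorem~\ref{linthm}(b), $\tilde\rho=\rho^1$. To conclude, take $\varphi=\zeta(x)\cdot v(\theta)$ in \eqref{dual}, and take the supremum over smooth vector fields $\zeta$ with $|\zeta|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Only part 1 remains. Iterating Lemma~\ref{stab}, we see that $\mathcal T^n$ has Lipschitz constant at most $(4CT^{1/4})^n/n!$ for $\mathsf d_T$. So $\mathcal T$ has a unique fixed point, and \eqref{F} has a unique solution on $(0,T]$. As $T$ is arbitrary, the solution is global. The other assertions follow from Lemma~\ref{avg} and Theorem~\ref{linthm}(c).
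\end{proof}

\subsection{Regularized data}

\begin{proof}[Proof of Theorem~\ref{moll}]
The marginal $g_\epsilon*m_0$ is bounded, so $\rho^\epsilon$ exists by Theorem~\ref{main}. Its flux satisfies $|j^\epsilon_t|\le C_0\,g_{2t+\epsilon}*m_0$. Its drift is
\[
b^\epsilon=b^{c_0}+\beta_t*g_\epsilon*m_0+O(t^{-1/2}),
\]
uniformly in $\epsilon\leq1$. From any sequence $\epsilon\to0$, extract a subsequence along which $j^\epsilon$ converges to some $j\in\J$, weakly-$*$ in $L^\infty([\eta,T]\times\D)$ for every $\eta>0$. By \eqref{cj}, $b^\epsilon\to b[j]$ pointwise. Here the times $s<\eta$ in \eqref{cj} contribute $O(\eta)$ for fixed $t$, because $\|j^\epsilon_s\|_1\le M$.

Write $\rho^\epsilon$ as the sum of the two linear solutions with drift $b^\epsilon$ and data $g_\epsilon*(\rho_0|_{S\times\T})$ and $g_\epsilon*(\rho_0|_{S^c\times\T})$. By (P2), we may assume that both converge to linear solutions with drift $b[j]$. By Theorem~\ref{linthm}(a), the first limit has initial value $m_0|_S\otimes d\theta/2\pi$. We show that the second has initial value $\rho_0|_{S^c\times\T}$.

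By \eqref{gir}, up to an error $O(\sqrt t)$ in $L^1$ we may work without self-propulsion. We can then take $X_t=X_0+\sqrt2\,W_{t+\epsilon}$, with $(X_0,\Theta_0)$ distributed according to $\rho_0|_{S^c\times\T}$. Condition on $X_0=x_0\notin S$, and use the clock $t'=t+\epsilon$. The angle solves an equation of the form \eqref{free}, started from $\Theta_0$ at time $t'=\epsilon$. The identity
\[
\K^0_{t'}-\K^0_{t'-\epsilon}*g_\epsilon=\int_{t'-\epsilon}^{t'}g_{\sigma r+t'-r}\,dr
\]
gives $[\beta_{t'}-\beta_{t'-\epsilon}*g_\epsilon]\le C(\epsilon/t')\,g_{Kt'}$. So the proof of Lemma~\ref{loc} applies uniformly in $\epsilon$, with one extra term in $\delta$ when $\chi\tau>0$:
\[
C\int_\epsilon^{T}\frac\epsilon{t'^2}\;t'\big(g_{(K+2)t'}*m_0\big)(x_0)\,dt' .
\]
The point $x_0$ is then not an atom, so $t'(g_{(K+2)t'}*m_0)(x_0)\to0$ as $t'\to0$. The extra term therefore tends to $0$ with $\epsilon$. Estimate \eqref{small} and dominated convergence in $x_0$ give
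\[
\lim_{t\to0}\ \limsup_{\epsilon\to0}\ \E\min(1,|\Theta_t-\Theta_0|)=0,
\]
which identifies the second initial value.

The limit of $\rho^\epsilon$ thus has drift $b[j]$, flux $j$ and initial value $\rho_0^\sharp$. It is the unique solution of Theorem~\ref{main}, so the whole family converges.
\end{proof}

\subsection{The range $1<p<\infty$}\label{secLp}

\begin{proof}[Proof of Theorem~\ref{Lp}]
Here $m_0(S)=0$ and \eqref{H} holds, so $\mathcal T$ is well defined. The bound $[b]\le C/t$ may fail. We use instead $\|g_t*m_0\|_\infty\le Ct^{-1/p}$. It shows that $\J$ is complete and bounded for the distance $\mathsf e_T$, where
\[
\mathsf e_t(j^1,j^2)=\sup_{s\le t}\,s^{1/(2p)}\|j^1_s-j^2_s\|_2 .
\]
Let $b^i=b[j^i]$, and let $\rho^i$ be the linear solutions with datum $\rho_0$, with marginals $m^i$. By \eqref{diff},
\[
\|b^1_s-b^2_s\|_\infty\le Cs^{\frac12-\frac1p},\qquad\big\|[b^1-b^2](s)\big\|_2\le Cs^{\frac12-\frac1{2p}}\,\mathsf e_s(j^1,j^2).
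\]
The first bound is square integrable in time because $p>1$. We may therefore apply Girsanov's theorem, from time $0$, to the process associated with $\rho^1$, and change its angular drift to $b^2$. The initial law is unchanged. By Theorem~\ref{linthm}(b), the new marginals are $\rho^2_t$.

Relative entropy dominates the squared Hellinger distance, and it decreases when one passes to a marginal. Hence
\[
\int\Big(\sqrt{\rho^1_t}-\sqrt{\rho^2_t}\Big)^2\le\frac14\int_0^t\!\int|b^1-b^2|^2\rho^1\le C\int_0^ts^{1-\frac2p}\,\mathsf e_s(j^1,j^2)^2\,ds .
\]
By the Cauchy--Schwarz inequality,
\[
|\mathcal Tj^1-\mathcal Tj^2|^2\le2(m^1+m^2)\int_\T\big(\sqrt{\rho^1}-\sqrt{\rho^2}\big)^2\,d\theta .
\]
Since $m^i_t\le Ct^{-1/p}$, we obtain
\[
\mathsf e_t(\mathcal Tj^1,\mathcal Tj^2)^2\le C\int_0^ts^{1-\frac2p}\,\mathsf e_s(j^1,j^2)^2\,ds .
\]
The weight is integrable, so an iterate of $\mathcal T$ is a contraction. This gives existence and uniqueness.

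By Theorem~\ref{linthm}(c), $\rho\in C([0,T],L^1)$. Moreover $m_t\le C_0\,g_{2t}*m_0$, and the right side is continuous in $L^p$ on $[0,T]$. Vitali's theorem gives continuity of $\rho$ in $L^p_x(L^1_\theta)$. Finally, if $c_0\in W^{2-2/p}_p$, then $c\in W^{1,2}_p$ by maximal $L^p$ regularity for the heat equation with source $m\in L^p((0,T)\times\D)$ \cite[Chapter IV]{LSU}.
\end{proof}

\section*{Perspectives}

The condition on the population in Theorem~\ref{main} is necessary and sufficient. We do not claim that the class of initial fields is optimal. The proofs rely on spatial diffusion throughout, so the case without it, raised in \cite{BRT}, is not settled here. Neither is the convergence of the particle system. It would also be interesting to know whether the same set $S$ governs the parabolic-elliptic model, where the kernels in \eqref{cj} no longer have Gaussian tails.

\section*{Appendix}
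\addcontentsline{toc}{section}{Appendix}

\subsection*{Kernel estimates and correctors}

\begin{proof}[Proof of Proposition~\ref{kern}]
For $0\le r\le t$, the number $a=\sigma r+t-r$ lies between $\min(1,\sigma)t$ and $\max(1,\sigma)t$. Therefore
\[
|\nabla^lg_a|\le Ca^{-l/2}g_{2a}\le Ct^{-l/2}g_{Kt}.
\]
Integrating in $r$, and using $|e^{-\gamma r}-1|\le\gamma t$ for the difference, gives the kernel bounds.

For the correctors, recall Mehler's formula
\begin{equation}\tag{A}\label{mehler}
e^{s\OU}f(y)=(g_{1-e^{-s}}*f)(e^{-s/2}y).
\end{equation}
For $0\le a\le1$, the functions $g_a*q_i$ form a bounded subset of the Schwartz class. They vanish at the origin, because $q_i$ has mean zero on circles. With $\xi=e^{-s/2}|y|$, it follows that
\[
|e^{s\OU}q_i(y)|\le C\min(\xi,\xi^{-1}),\qquad|\nabla^le^{s\OU}q_i|\le C_l\,e^{-ls/2}\quad(l\ge1).
\]
Since $|ds|=2\,d\xi/\xi$, the function $\Gamma_i=\int_0^\infty e^{s\OU}q_i\,ds$ is bounded, and so are its derivatives. It solves $\OU\Gamma_i=-q_i$.
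\end{proof}

\subsection*{Derivative bounds for equation \eqref{back}}

By \eqref{mehler}, we have $\|\nabla e^{s\OU}f\|_\infty\le Cs^{-1/2}\|f\|_\infty$ for $s\le1$, and $\nabla e^{s\OU}=e^{-s/2}e^{s\OU}\nabla$. The coefficients $\bar\mu qy^\perp$ and $k\bar\mu q$ are bounded together with all their $y$-derivatives, uniformly in $s$. For $l=1,2$ and $s<s'\le\min(s+1,s_1)$, Duhamel's formula therefore gives
\[
\|f(s)\|_{C^l}\le\|e^{(s'-s)\OU}f(s')\|_{C^l}+C\int_s^{s'}(r-s)^{-1/2}\|f(r)\|_{C^l}\,dr .
\]
The singular Gr\"onwall lemma yields $\|f(s)\|_{C^l}\le C\|\psi\|_{C^l}$ for $s\ge s_1-1$, and $\|f(s)\|_{C^l}\le C\|f(s+1)\|_{C^{l-1}}$ for $s\le s_1-1$. Starting from $\|f\|_\infty\le\|\psi\|_\infty$, and taking $l=1$ and then $l=2$, we obtain the uniform bounds used in Proposition~\ref{inside}.

\end{document}
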